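\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,tikz,hyperref}

\newcommand{\define}[1]{\textbf{\textsl{#1}}}
\newcommand{\surf}{{\mathcal S}}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The homotopy test on surfaces with two rewriting rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Consider a graph of complexity~$n$ cellularly embedded in a closed
  surface. Lazarus and Rivaud proved that, after $O(n)$~preprocessing
  time, contractibility and free homotopy of closed walks can be
  decided in time proportional to their length, whatever the genus. We
  give a short proof of this result, for orientable and non-orientable
  surfaces alike. In a double cover of their quadrangulation, every
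  edge can be declared horizontal or vertical. Homotopy is then
  generated by two rewriting rules of length two: delete an edge
  followed by its reverse, and move a vertical edge backward across a
  square. These rules are confluent, so curves can be compared much as
  words in a free group. The proof needs neither the geometry of cyclic
  covers used by Lazarus and Rivaud, nor the diagrams and curvature
  counts of the later proof by Erickson and Whittlesey.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Deciding whether a closed curve on a surface can be deformed into
another one is a problem that goes back to Dehn~\cite{dehn}. Dey and
Guha~\cite{dg} announced a linear time solution with no dependence on
the genus. Lazarus and Rivaud~\cite{lr} found errors in that solution
and gave the first correct proof, which builds convex pieces of the
universal cover and studies the shortest generators of cyclic covers.
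The simplest proof that we know of is due to Erickson and
Whittlesey~\cite{ew}. It works in the same quadrangulation, shortens
curves by removing spurs and arbitrarily long \emph{brackets}, and then
pushes them as far as possible to one side. Its correctness comes from
small cancellation theory, through the combinatorial Gauss--Bonnet
formula in disk and annular diagrams. Its efficiency comes from a list
of replacement rules on run-length encoded turn sequences.

We show that most of this machinery can be avoided if the direction in
which a curve crosses a square is prescribed by a colouring of the
edges, rather than by left and right. In a double cover, the edges of
the quadrangulation can be coloured \emph{horizontal} and
\emph{vertical}, alternately around each vertex. We always move vertical
edges toward the start of a walk. Two such moves never overlap, so that
the uniqueness of normal forms reduces to checking three words of length
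three. Brackets disappear as a side effect. Moreover, the whole algorithm
rests on one operation, which appends an edge to a normal form in
constant amortized time. This gives the first theorem of~\cite{lr}.
Throughout, the input surface is compact, connected and without
boundary, and we use a RAM with words of logarithmic size.

\begin{theorem}[Contractibility test]\label{th:contract}
  A graph~$G$ of complexity~$n$, cellularly embedded in an orientable or
  non-orientable surface~$\surf$, can be preprocessed in $O(n)$~time so
  that the contractibility of any closed walk with $k$~edges in~$G$ is
  decided in $O(k)$~time.
\end{theorem}

For free homotopy we imitate cyclic reduction in a free group. We remove
the first edge of a closed walk and append it at the end, until no rule
applies across the basepoint. Uniqueness is proved as in a free group
too: conjugating a high power of the resulting walk only damages a
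bounded number of periods. The one new phenomenon is that the walk may
jump across an annulus of squares, which leaves at most two candidates
to compare.

\begin{theorem}[Free homotopy test]\label{th:free}
  With the same hypotheses and preprocessing, one can decide in
  $O(k)$~time whether two closed walks in~$G$ of total length~$k$ are
  freely homotopic.
\end{theorem}

The 2011 version of~\cite{lr} states this theorem for orientable
surfaces. Our argument never uses an orientation, but we claim novelty
for the proof only. Taking for~$G$ a graph with one vertex and one face,
the two theorems solve the word and conjugacy problems in surface groups
in linear time, uniformly in the genus.

Several ingredients are borrowed. The reduction to a quadrangulation is
from~\cite{dg,lr} and is reproved below. Storing a straight run of edges
in constant space is the idea of Erickson and Whittlesey~\cite{ew}.
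Square complexes with horizontal and vertical edges are Wise's
$\mathcal{VH}$-complexes~\cite{wise}, and our second rule is the
analogue of an oriented commutation rule in a partially commutative
monoid; see Diekert~\cite{diekert}. Squaring curves in order to lift
them to a double cover is a familiar way to handle non-orientable
surfaces. Finite confluent rewriting systems for surface groups were
given by Le~Chenadec~\cite{chenadec} and Hermiller~\cite{hermiller}; see
Wang, Zhang and Zhao~\cite{wzz} for a recent treatment of conjugacy by
rewriting. These systems use particular presentations and have rules
whose length grows with the genus. Finally, Colin de Verdi\`ere, Despr\'e
and Dubois~\cite{cdd} already break ties with a two-colouring, namely of
the faces of their \emph{reducing triangulations}. Their conversion of
an arbitrary input to such a triangulation multiplies lengths by~$O(g)$
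in genus~$g$, so it does not give the above bounds.

\paragraph{Organization of the paper.}
Section~\ref{sec:background} lists the classical facts that we use.
Normal forms and their computation are described in
Section~\ref{sec:contract}, which proves Theorem~\ref{th:contract}.
Section~\ref{sec:free} deals with closed walks and proves
Theorem~\ref{th:free}.

\section{Background}
\label{sec:background}
The topological facts below can be found in Stillwell's
books~\cite{stillwell,stillwell2}.

\paragraph{Embedded graphs and walks.}
An embedding of a graph is \define{cellular} if its faces are open disks.
It is given by a rotation system, with signs if the surface is
non-orientable~\cite{mt}. Its \define{complexity} is its number of
vertices and edges. An \define{arc} is an oriented edge. Two arcs with the
same origin are \define{neighbours} if they are consecutive around that
origin. We write walks as words in the arcs; $|w|$ is the length of~$w$
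and $\bar w$ is its reverse. A \define{spur} is a walk $e\bar e$, where
$e$ is an arc. A \define{rotation} of a closed walk~$w$ is a walk
$w_2w_1$ such that $w=w_1w_2$.

\paragraph{Homotopy and coverings.}
Two walks are homotopic with fixed endpoints if and only if they are
related by insertions and deletions of spurs and by replacements of one
part of the boundary of a face with the other part. If all faces have
length four, it suffices to replace two sides with the other two. Closed
walks $a$ and~$b$ are freely homotopic if and only if $b$ is homotopic to
$\bar qaq$ for some walk~$q$. In a covering space, any homotopy of a path
or closed curve lifts to a homotopy of any given lift of that path or
closed curve.

If the Euler characteristic $\chi(\surf)$ is negative, $\surf$ has a
hyperbolic metric. Thus $\pi_1(\surf)$ acts freely on the hyperbolic
plane, and each non-trivial element acts as a translation or a glide
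reflection along an axis. This is only used in Lemma~\ref{lem:roots}.

\paragraph{Rewriting.}
A relation $\to$ on a set \define{terminates} if it has no infinite chain
$x_0\to x_1\to\cdots$. It is \define{locally confluent} if, whenever
$x\to y$ and $x\to z$, some element can be reached from both $y$ and~$z$
in zero or more steps. \define{Newman's lemma}~\cite{newman} states that,
under these two conditions, each class of the equivalence relation
generated by~$\to$ contains exactly one element from which no step is
possible.

\section{The contractibility test}
\label{sec:contract}
We first transfer the problem to a quadrangulation with coloured edges.
We then show that each homotopy class of walks has a unique normal form,
and compute this form one arc at a time. We put $r:=4-2\chi(\surf)$. Until
the last paragraph of the section we assume $\chi(\surf)<0$, so that
$r$ is even and $r\geq 6$.

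\subsection{A simplified framework}

\paragraph{The radial graph.}
The first step is common to~\cite{lr}, \cite{ew} and the present proof.

\begin{lemma}\label{lem:radial}
  In $O(n)$~time we can build a bipartite graph~$R$ cellularly embedded
  in~$\surf$, with two vertices of degree~$r$ and faces of length four,
  so that any closed walk of length~$k$ in~$G$ can be turned in
  $O(k)$~time into a freely homotopic closed walk of length at most~$2k$
  in~$R$.
\end{lemma}
\begin{proof}
  We use a tree-cotree decomposition~\cite{eppstein}. Take a spanning
  tree~$T$ of~$G$. As $\surf\setminus T$ is connected, there is a set~$C$
  of edges outside~$T$ whose duals form a spanning tree of the dual
  graph. The set~$L$ of remaining edges has size $r/2$ by Euler's
  formula. The faces of~$G$ glued along~$C$ form a disk, so $T\cup L$ has
  a single face.

  Contract~$T$ to a point and cut the surface along~$L$. We get an
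  $r$-gon~$P$, in which each edge of $L\cup C$ appears as a path between
  two possibly equal vertices of~$P$. One traversal of the face of
  $T\cup L$ records these two vertices for all the edges. Let~$R$ consist
  of $r$~edges joining the centre of~$P$ to its vertices. They cut~$P$
  into triangles, which are paired along~$L$ into the quadrilateral faces
  of~$R$. To convert a walk, drop its edges in~$T$ and replace each other
  edge with the walk of length two through the centre that has the same
  endpoints in~$P$.
\end{proof}

\paragraph{The coloured double cover.}
Since $r$ is even, the edges at a vertex~$x$ of~$R$ can be coloured
alternately \define{horizontal} and \define{vertical} in exactly two
ways. We define a graph~$Q$ with one copy of~$x$ for each of these two
colourings. Each edge~$e$ of~$R$ has a horizontal copy in~$Q$, joining
the copies of its endpoints at which $e$ is horizontal. It likewise has a
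vertical copy.

The graph~$Q$ is a two-sheeted cover of~$R$. Colours alternate along a
lift of a facial walk, so this lift closes up after four arcs. Gluing a
square to each of the two lifts of each facial walk gives a two-sheeted
cover of~$\surf$, possibly disconnected, which is built in $O(r)$~time.
The graph~$Q$ has no loop edges, its vertices have degree $r\ge6$, and
the colours alternate around every vertex and every face. From now on,
walks are in~$Q$ unless otherwise stated.

\paragraph{Corners and ladders.}
A walk $ef$ of length two is a \define{corner} if $\bar e$ and~$f$ are
neighbours. It then follows two sides of a well-defined square. We write
$ef\approx f'e'$, where $f'e'$ follows the other two sides. The arc~$e'$
has the colour of~$e$, and $f'$ has the colour of~$f$. We store this
relation in a table of size~$O(r)$. Reading the same square from its
other three vertices gives
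\begin{equation}\label{eq:square}
  ef\approx f'e' \quad\Longrightarrow\quad
  \bar e f'\approx f\bar e',\qquad
  e'\bar f\approx \bar f' e,\qquad
  \bar e'\bar f'\approx \bar f\bar e .
\end{equation}
An arc~$f$ \define{slides} along a walk $p=e_1\cdots e_m$ if there are
arcs $f_0,\dots,f_m=f$ and $e'_1,\dots,e'_m$ such that
$e_if_i\approx f_{i-1}e'_i$ for $1\le i\le m$. These squares are
determined by $p$ and~$f$. They form a \define{ladder} with
\define{rungs}~$f_i$ and \define{opposite side} $p':=e'_1\cdots e'_m$;
see Figure~\ref{fig:ladder}. The walk $pf$ is homotopic to $f_0p'$. All
the rungs have one colour, and all the arcs of $p$ and~$p'$ have the
other. By~\eqref{eq:square}, $\bar f$ slides along~$p'$ with
rungs~$\bar f_i$ and opposite side~$p$, and $f_0$ slides along~$\bar p$
with opposite side~$\bar p'$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[>=stealth,x=2cm,y=1.4cm]
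    \foreach \i in {0,1,2,3}
      \draw[->] (\i,0) -- node[left]{$f_{\i}$} (\i,1);
    \foreach \i in {1,2,3} {
      \draw[->,thick] (\i-1,0) -- node[below]{$e_{\i}$} (\i,0);
      \draw[->,thick] (\i-1,1) -- node[above]{$e'_{\i}$} (\i,1);
    }
  \end{tikzpicture}
  \caption{The arc $f_3$ slides along $e_1e_2e_3$.}
  \label{fig:ladder}
\end{figure}

A \define{rail} is a spur-free walk of length at least two along which
some arc slides. The next lemma is our substitute for negative curvature.

\begin{lemma}\label{lem:rail}
  Only one arc slides along a rail~$p$. The opposite side~$p'$ is a rail,
  and $p''=p$.
\end{lemma}
\begin{proof}
  For $0<i<m$, the rung $f_i$ is a neighbour of the two distinct arcs
  $\bar e_i$ and~$e_{i+1}$. In a cyclic order of length $r>4$, two
  distinct elements have at most one common neighbour. Hence $p$
  determines $f_{m-1}$, and then $f_m$ through
  $\bar e_mf_{m-1}\approx f_m\bar e'_m$.

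  It remains to see that $p'$ has no spur. By~\eqref{eq:square} we have
  $e'_i\bar f_i\approx\bar f_{i-1}e_i$ and
  $\bar e'_{i+1}\bar f_i\approx\bar f_{i+1}\bar e_{i+1}$. So
  $e'_i=\bar e'_{i+1}$ would imply $e_i=\bar e_{i+1}$.
\end{proof}

\subsection{Building the normal form}

\paragraph{The two rules.}
We allow the following replacements anywhere in a walk:
\[
  e\bar e\ \to\ \text{(empty walk)},\qquad\qquad
  hv\ \to\ v'h'\quad\text{if $h$ is horizontal and $hv\approx v'h'$.}
\]
Their left-hand sides are called \define{bad pairs}. Thus a bad pair is
either a spur or a corner whose first arc is horizontal. A walk without
bad pairs is \define{normal}.

\begin{proposition}\label{prop:normal}
  Every walk~$w$ is homotopic to exactly one normal walk, denoted
  by~$N(w)$.
\end{proposition}
\begin{proof}
  If $ef\approx f'e'$, one of these two corners starts with a horizontal
  arc. The equivalence relation generated by the rules is therefore
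  homotopy. The first rule shortens the walk. The second keeps its length
  and decreases the sum of the positions of the vertical arcs. Hence the
  rules terminate.

  Replacements at disjoint pairs commute. Two bad corners cannot overlap,
  as their common arc would have both colours. The remaining overlaps are
  $e\bar ee$, $\bar hhv$ and $hv\bar v$, with $hv\approx v'h'$. In the
  first one, both replacements give~$e$. In the other two, deleting the
  spur gives $v$ and~$h$ respectively, while by~\eqref{eq:square} the
  other choice leads to
  \[
    \bar hhv\to\bar hv'h'\to v\bar h'h'\to v,
    \qquad\qquad
    hv\bar v\to v'h'\bar v\to v'\bar v'h\to h .
  \]
  So the rules are locally confluent and Newman's lemma applies.
\end{proof}

\paragraph{Appending an arc.}
To restore normality after appending an arc, one slide and at most one
cancellation are enough.

\begin{lemma}\label{lem:append}
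  Let $w$ be normal and let $f$ be an arc starting at the end of~$w$.
  Write $w=up$, where $p$ is empty if $f$ is horizontal, and $p$ is the
  longest suffix along which $f$ slides if $f$ is vertical. Let $f_0$ be
  the first rung of the ladder, so that $f_0=f$ if $p$ is empty. Then
  \[
    N(wf)=
    \begin{cases}
      u_0\,p' & \text{if $u=u_0\bar f_0$ for some walk $u_0$,}\\
      u\,f_0\,p' & \text{otherwise.}
    \end{cases}
  \]
\end{lemma}
\begin{proof}
  The right-hand side is homotopic to $wf$, so we only check that it is
  normal. This is clear if $f$ is horizontal, since a bad pair ending with
  a horizontal arc is a spur. Let $f$ be vertical. By
  Lemma~\ref{lem:rail} the horizontal walk~$p'$ has no spur, so $f_0p'$
  is normal. In the second case, the last arc of~$u$, if any, forms no
  spur with~$f_0$, and no corner by maximality of~$p$. In the first case,
  a bad pair could only be a spur $\bar e'_1e'_1$, where $e'_1$ is the
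  first arc of~$p'$. But then $u$ would end with $\bar e'_1\bar f_0$,
  which is a bad corner by~\eqref{eq:square}.
\end{proof}

\paragraph{Data structure.}
We store a normal walk as a doubly linked list of \define{blocks}. A block
is either a single arc or a horizontal rail, not necessarily maximal. A
rail is recorded by its length and by the first and last squares
$e_if_i\approx f_{i-1}e'_i$ of its ladder. Since $\bar e_i$ and $e_{i+1}$
are the two neighbours of~$f_i$, each square of the ladder gives the next
and the previous one in constant time. We can thus read or detach an end
arc of a block in constant time, and list all the arcs of the walk in
linear time.

\begin{lemma}\label{lem:structure}
  Starting from an empty walk~$w$, any sequence of $k$~operations, each
  of which replaces $w$ with some $N(wf)$ or deletes the first arc
  of~$w$, takes $O(k)$~time.
\end{lemma}
\begin{proof}
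  Deleting the first arc or appending a horizontal arc takes constant
  time and adds at most one block.

  To append a vertical arc, we slide it along the blocks, starting from
  the last one. By Lemma~\ref{lem:rail}, the current arc slides along a
  rail if and only if it equals the last rung. It then becomes the first
  rung, and \eqref{eq:square} gives the record of the opposite rail. If
  it differs from the last rung, the same lemma shows that it does not
  even slide along the last two arcs of the rail. We then detach the last
  arc, try it alone, and stop. Once the sliding has stopped, we merge the
  $j$~traversed blocks into a single block~$p'$, by adding their lengths
  and keeping the two extreme squares. We finally insert $f_0$ or delete
  $\bar f_0$ as in Lemma~\ref{lem:append}.

  This takes $O(j+1)$~time and increases the number of blocks by at most
  $3-j$. As the number of blocks is never negative, the values of~$j$ sum
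  to at most~$3k$.
\end{proof}

\paragraph{Complexity.}
Given a closed walk with $k$~edges in~$G$, we convert it by
Lemma~\ref{lem:radial} and lift the result to a walk~$w$ in~$Q$. The given
walk is contractible if and only if $w$ is homotopic to an empty walk,
that is, if and only if $N(w)$ is empty. We obtain $N(w)$ in $O(k)$~time
by appending the arcs of~$w$ one by one. This proves
Theorem~\ref{th:contract} when $\chi(\surf)<0$.

Suppose now that $\chi(\surf)\ge0$. On the sphere there is nothing to
decide. Otherwise the polygon~$P$ in the proof of Lemma~\ref{lem:radial}
has two or four sides. It gives one of finitely many presentations of
$\pi_1(\surf)$, in which each edge of~$G$ is a word of bounded length.
After a fixed change of generators, the group is $\Z/2\Z$, $\Z^2$, or the
Klein bottle group $\langle x,y\mathrel;xyxy^{-1}\rangle$. In the first
two groups we add exponents. In the third, each element is uniquely
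written $x^iy^j$. Right multiplication by $x^{\pm1}$ adds $\pm(-1)^j$
to~$i$, and right multiplication by $y^{\pm1}$ adds $\pm1$ to~$j$. In all
cases we evaluate a closed walk in linear time, which completes the proof
of Theorem~\ref{th:contract}.

\section{The free homotopy test}
\label{sec:free}
We again assume $\chi(\surf)<0$. The \define{seam} of a non-empty closed
walk is the pair formed by its last arc followed by its first arc. A
closed walk is \define{cyclically normal} if it is normal and its seam,
if any, is not bad. Equivalently, all its powers are normal. We first
determine when two such walks are freely homotopic, and then explain how
to compute them.

\subsection{Structure of cyclically normal walks}

\paragraph{Rings.}
A closed walk~$a$, of either colour, is a \define{ring} if $a^2$ is a
rail. Since $|a|\ge2$, the walk~$a$ is then a rail too. By
Lemma~\ref{lem:rail} its two copies in~$a^2$ carry the same ladder, so the
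first and last rungs of this ladder are equal. It follows that the
opposite side~$a'$ is closed and freely homotopic to~$a$. It is a ring
because $(a')^2=(a^2)'$.

The \define{twin}~$a^*$ of a non-empty cyclically normal walk~$a$ is~$a'$
if $a$ is a ring, and $a$ itself otherwise. In both cases $a^*$ is
cyclically normal and freely homotopic to~$a$, with $|a^*|=|a|$ and
$a^{**}=a$. We compute~$a^*$ in $O(|a|)$~time by trying to slide along
$a^2$ the two arcs that form a corner with its last arc.

\begin{lemma}\label{lem:powers}
  Let $a$ be non-empty and cyclically normal, and let $w$ be a normal
  walk containing $a^j$ as a subwalk, where $j>2$. For any arc~$f$, each
  of $N(wf)$ and $N(fw)$, when defined, contains $a^{j-2}$ or
  $(a^*)^{j-2}$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:append}, passing from $w$ to $N(wf)$ only affects the
  suffix~$p$ and possibly the arc before it. If $p$ does not contain the
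  last two copies of~$a$ in~$a^j$, the first $j-2$ copies survive.
  Otherwise $a$ is a ring. The sliding arc then leaves each copy of~$a$
  as it entered it, so it slides along all the copies, and $p'$ contains
  $(a^*)^j$.

  Reversing all walks and exchanging the two colours preserves bad pairs,
  hence normal forms. It also preserves rings and twins. This symmetry
  gives the statement for $N(fw)$.
\end{proof}

\begin{proposition}\label{prop:unique}
  Two non-empty cyclically normal walks $a$ and~$b$ are freely homotopic
  if and only if $b$ is a rotation of $a$ or of~$a^*$.
\end{proposition}
\begin{proof}
  The condition is clearly sufficient. Conversely, let $b$ be homotopic
  to $\bar qaq$. Since $b^m$ is normal, we have $b^m=N(\bar qa^mq)$ for
  all $m\ge1$. Starting from the normal walk~$a^m$ with $m$ large and
  applying Lemma~\ref{lem:powers} $2|q|$~times, we see that $b^m$
  contains the $(m-4|q|)$-th power of $a$ or of~$a^*$. Letting $m$ tend
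  to infinity gives $|b|\ge|a|$, and so $|b|=|a|$ by symmetry. Thus $a$
  or $a^*$ is a subwalk of~$b^m$ of length~$|b|$, that is, a rotation
  of~$b$.
\end{proof}

\subsection{Computing a cyclically normal walk}
Let $w$ be a normal closed walk with a bad seam. Write $w=fz$, where $f$
is an arc. A \define{shift} replaces $w$ with the freely homotopic walk
$N(zf)$. We simply perform shifts until the walk is cyclically normal.

Call a walk \define{even} if it has an even number of arcs of each colour.
The two rules preserve this property, and hence so do shifts.

\begin{proposition}\label{prop:cyclic}
  Given an even closed walk of length~$k$, we can compute a freely
  homotopic cyclically normal walk in $O(k)$~time.
\end{proposition}
\begin{proof}
  We compute the normal form and start shifting. A shift consists of two
  operations of Lemma~\ref{lem:structure}, so it suffices to show that
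  there are at most $3k+1$ shifts.

  At most $k/2$ shifts shorten the walk, and these include all the shifts
  for which the seam is a spur. In any other shift the seam is a bad
  corner and $f$ is vertical. By Lemma~\ref{lem:append}, such a shift has
  the form
  \[
    f\,u\,p\ \longmapsto\ u\,f_0\,p' \qquad\text{with } |p|\ge1 .
  \]
  We call it \emph{short} if $|p|=1$ and \emph{long} otherwise.

  \emph{No two consecutive shifts are long.} Suppose that the displayed
  shift is long. By evenness $u$ contains a vertical arc. In particular,
  the next shift moves an arc~$g$ of~$u$, and appends it to a walk that
  still ends with $f_0p'$. If that shift were long, $g$ would slide along
  the last two arcs of~$p'$. As $\bar f$ does so too,
  Lemma~\ref{lem:rail} would give $g=\bar f$. But $\bar f$ slides along
  the whole of~$p'$, becomes~$\bar f_0$ and cancels~$f_0$. The shift would
  thus shorten the walk, a contradiction.

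  \emph{At most $k$ shifts are short.} We follow the occurrences of
  horizontal arcs through the process, identifying each arc of~$p$ with
  the corresponding arc of~$p'$. A horizontal arc is only taken from the
  front when the seam is a spur, and it is then deleted. So horizontal
  arcs are never created or reordered. Fix a short shift, and let $h$ be
  the first horizontal arc of the walk just before it. By evenness there
  is another horizontal arc after~$h$ at that time, and hence at all
  earlier times. Consider the number of arcs before~$h$, from the
  beginning of the process through the fixed shift. Each shift removes
  one of these arcs and inserts at most one, so this number never
  increases. A short shift inserts $f_0$ just before the last arc, hence
  after~$h$, so the number decreases. As it is initially less than~$k$,
  the fixed shift is among the first $k$ short shifts.

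  Altogether, at most $3k/2$ shifts are not long, and therefore at most
  $3k/2+1$ are long.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:free}}
A closed walk~$c$ in~$R$ need not lift to an even closed walk in~$Q$, but
its square does. Indeed, a lift of~$c^2$ is closed because the cover has
two sheets. Its two halves are either equal or the two distinct lifts
of~$c$. In the first case it is clearly even. In the second case
corresponding arcs of the two halves have different colours. There are
then $|c|$ arcs of each colour, and $|c|$ is even since $R$ is bipartite.
The following classical fact shows that nothing is lost by squaring.

\begin{lemma}\label{lem:roots}
  Closed curves $c$ and~$d$ on~$\surf$ are freely homotopic if and only
  if $c^2$ and~$d^2$ are.
\end{lemma}
\begin{proof}
  Squaring commutes with conjugation, so it suffices to show that
  $x^2=y^2$ implies $x=y$ in $\pi_1(\surf)$. If $x\neq1$, then $x^2$ is a
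  translation of the hyperbolic plane along the axis of~$x$, with twice
  the displacement of~$x$ on that axis. Hence either $x=y=1$, or $x$
  and~$y$ have the same axis and agree on it. As the action is free,
  $x=y$.
\end{proof}

Let $c$ and~$d$ be the input walks, converted to walks in~$R$. By
Theorem~\ref{th:contract} we may assume that neither is contractible. By
Lemma~\ref{lem:roots} their squares are not contractible either. We apply
Proposition~\ref{prop:cyclic} to one lift of~$c^2$ and to both lifts
of~$d^2$. This gives non-empty cyclically normal walks $a$, $b_1$
and~$b_2$. By Lemma~\ref{lem:roots} and homotopy lifting, $c$ and~$d$ are
freely homotopic if and only if $a$ is freely homotopic to $b_1$
or~$b_2$ in the cover. By Proposition~\ref{prop:unique}, this happens
exactly when
\begin{center}
  one of $b_1,b_2$ is a rotation of one of $a,a^*$.
\end{center}
A word is a rotation of~$a$ if and only if it has length~$|a|$ and occurs
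in~$a^2$. Each of the four comparisons thus takes $O(k)$~time with the
Knuth--Morris--Pratt string matching algorithm~\cite{kmp}.

Finally, if $\chi(\surf)\ge0$, we evaluate both walks in $\pi_1(\surf)$ as
at the end of Section~\ref{sec:contract}. In the abelian cases conjugacy
is equality. In the Klein bottle group, conjugating $x^iy^j$ by~$y$
changes $i$ to~$-i$, and conjugating it by~$x$ adds $1-(-1)^j$ to~$i$. So
$x^iy^j$ and $x^{i'}y^{j'}$ are conjugate if and only if $j=j'$ and either
$j$ is even and $i=\pm i'$, or $j$ is odd and $i\equiv i'\pmod 2$. This
completes the proof of Theorem~\ref{th:free}.

\begin{thebibliography}{99}

\bibitem{cdd}
\'E.~Colin de Verdi\`ere, V.~Despr\'e and L.~Dubois.
Untangling graphs on surfaces.
In \emph{Proc. SODA}, 2024. arXiv:2311.00437.

\bibitem{dehn}
M.~Dehn.
Transformation der Kurven auf zweiseitigen Fl\"achen.
\emph{Math. Ann.} 72:413--421, 1912.

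\bibitem{dg}
T.~K. Dey and S.~Guha.
Transforming curves on surfaces.
\emph{J. Comput. System Sci.} 58:297--325, 1999.

\bibitem{diekert}
V.~Diekert.
Transitive orientations, M\"obius functions, and complete semi-Thue
systems for free partially commutative monoids.
In \emph{Proc. ICALP}, 1988.

\bibitem{eppstein}
D.~Eppstein.
Dynamic generators of topologically embedded graphs.
In \emph{Proc. SODA}, pages 599--608, 2003.

\bibitem{ew}
J.~Erickson and K.~Whittlesey.
Transforming curves on surfaces redux.
In \emph{Proc. SODA}, pages 1646--1655, 2013.

\bibitem{hermiller}
S.~M. Hermiller.
Rewriting systems for Coxeter groups.
\emph{J. Pure Appl. Algebra} 92:137--148, 1994.

\bibitem{kmp}
D.~E. Knuth, J.~H. Morris and V.~R. Pratt.
Fast pattern matching in strings.
\emph{SIAM J. Comput.} 6:323--350, 1977.

\bibitem{lr}
F.~Lazarus and J.~Rivaud.
On the homotopy test on surfaces.
arXiv:1110.4573, 2011. Conference version in \emph{Proc. FOCS}, 2012.

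\bibitem{chenadec}
P.~Le Chenadec.
\emph{Canonical Forms in Finitely Presented Algebras}.
Pitman, 1986.

\bibitem{mt}
B.~Mohar and C.~Thomassen.
\emph{Graphs on Surfaces}.
Johns Hopkins University Press, 2001.

\bibitem{newman}
M.~H.~A. Newman.
On theories with a combinatorial definition of ``equivalence''.
\emph{Ann. of Math.} 43:223--243, 1942.

\bibitem{stillwell}
J.~Stillwell.
\emph{Classical Topology and Combinatorial Group Theory}.
Springer, second edition, 1993.

\bibitem{stillwell2}
J.~Stillwell.
\emph{Geometry of Surfaces}.
Springer, 1992.

\bibitem{wzz}
K.~Wang, Q.~Zhang and X.~Zhao.
Word length formulae, normal forms, conjugation and root-finding
algorithms in surface groups.
arXiv:2511.12862, 2025.

\bibitem{wise}
D.~T. Wise.
\emph{Non-positively Curved Squared Complexes, Aperiodic Tilings, and
Non-residually Finite Groups}.
PhD thesis, Princeton University, 1996.

\end{thebibliography}

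\end{document}
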